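# Sample Path Large Deviations for Nonlinear Heavy-Tailed Hawkes Processes with Inhibition

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove exact sample path large deviation asymptotics, with any number of big jumps, for multivariate nonlinear Hawkes processes with signed kernels and regularly varying marks. No cluster representation, monotonicity or contraction is used. The stability assumption is that a deterministic fluid equation maps integrable inputs to integrable outputs. Rare events are produced by cascades of big marks that interact through this equation, and the limiting measures are explicit. For univariate processes, for excitatory networks, and for rectified linear networks with generic contractive kernels of arbitrary sign, we identify the rate function and obtain matching bounds. Inhibition changes the structure of the answer: a bivariate process with a single heavy-tailed mark can have infinitely many orders of hidden regular variation.

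## 1 Introduction

Cascades in neural circuits, order books and other interacting systems are shaped by inhibition and saturation as well as by excitation. Nonlinear Hawkes processes [7] are the standard model for these effects. This paper determines how such a process makes a large deviation when the impact of one event has a power-law tail.

**Definition 1.1 (Nonlinear marked Hawkes process).** There are $d$ event types and $m$ *channels*. Channel $q$ has a source type $j(q)$, an integrable kernel $f_q:[0,\infty)\to\mathbb R^d$, and a mark $B_q\ge0$. Each type-$j$ event carries an independent copy of $B_q$ for every $q$ with $j(q)=j$. The counting process $N=(N_1,\dots,N_d)$ starts from an empty history and has intensities
$$
\lambda_i(t)=\phi_i(X_i(t)),\qquad X(t)=\sum_{q=1}^m\int_{[0,t)}B_q(s)f_q(t-s)\,dN_{j(q)}(s),
$$
where $\phi_i:\mathbb R\to[0,\infty)$ are the *link functions*.

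For linear links and nonnegative kernels, Blanchet, Laeven, Wang and Zwart [4] proved a multiple big jump principle for $\bar N_n(t)=N(nt)/n$. They combine their analysis of cluster sizes [5] with an extension of the Lévy process theory of [15]. Related results for Poisson cluster processes are in [1, 2]. Two gaps remain.

- All these results rest on the representation of $N$ as a sum of independent branching clusters, which is lost under a nonlinear link or a negative kernel.
- Deviation results for nonlinear Hawkes processes [8, 9, 18, 19, 20] concern light tails. With heavy-tailed marks, we know of no published result even for a single big jump.

We close these gaps in three steps. First, we attach the marks to the internal clocks $\int_0^t\lambda_j$ of the coordinates, where they form Poisson processes whatever the nonlinearity. Second, we show that $\lambda$ solves a deterministic Volterra equation driven by the big marks, up to a bounded error and an error of small relative $L^1$ norm. Third, a coupling argument shows that $N$ runs at a constant rate $\mu$ away from the big marks. Together, these steps exhibit $\bar N_n$ as an approximately deterministic function $\Phi$ of finitely many Poisson points.

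The main result, Theorem 3.3, has the form
$$
\mathbf P(\bar N_n\in A)\sim\sum_{k}\mathbf C_k(A)\prod_q\big(n\mathbf P(B_q>n)\big)^{k_q}.
$$
Here $k_q$ counts the big marks of channel $q$, the sum runs over the cheapest counts that can produce $A$, and $\mathbf C_k$ is the image under $\Phi$ of a product of Lebesgue and Pareto measures. Theorem 3.4 gives classes of models in which "cheapest" is described by one rate function, with matching bounds. The results cover the Hawkes processes of [4], and the proofs do not use [4] or [5].

Several ingredients come from earlier work. The time change is classical [12]. The reduction to large Poisson points follows [11, 15, 17], and deducing stability from a fluid model goes back to queueing theory [10]. The coupling in Appendix C is of the kind used in [7, 14]. Fluid paths with a jump budget and a small tolerance appear, for Max-Weight networks, in [16]. The Baire argument in Appendix E follows Fort [13].

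Section 2 states the assumptions. Section 3 presents the results and reduces the main theorem to two propositions. Appendices A–E contain the proofs, Appendix F gives an example, and Appendix G gives the theorem tree.

## 2 Preliminaries

We write $|\cdot|$ for the $\ell^1$ norm and its operator norm, and $\|\cdot\|$ for the $L^1$ norm of a function or the mass of a measure. Functions vanish on $(-\infty,0)$. The interior, closure and closed $r$-neighborhood of a set are $A^\circ$, $A^-$ and $A^r$. An event has *overwhelming probability* if its complement has probability $o(n^{-p})$ for every $p$. Constants $C$ may change from line to line.

### 2.1 Assumptions

**Assumption 1 (Links).** Each $\phi_i$ is $L$-Lipschitz. On each of the two half-lines, either $\phi_i$ is bounded or $\phi_i(x)/|x|$ has a positive limit at infinity.

Put $\psi_i(x)=\lim_n\phi_i(nx)/n=a_i^+x^++a_i^-x^-$, and let $\psi$ act coordinatewise. For every $\epsilon>0$,
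$$
|\phi_i-\psi_i|\le C_\epsilon+\epsilon\phi_i. \tag{2.1}
$$
Linear, rectified linear, softplus and sigmoid links are allowed.

**Assumption 2 (Marks).** Each $B_q$ either has a regularly varying tail of index $-\alpha_q<-1$, or has all moments finite, in which case $\alpha_q=\infty$. Moreover $\alpha_*=\min_q\alpha_q<\infty$.

Let $F(t)$ be the matrix whose $j$th column is $\sum_{q:j(q)=j}\mathbf E[B_q]f_q(t)$. For $h\in L^1$, let $x[h]$ be the unique locally integrable solution of the *fluid equation*
$$
x=\psi(h+F*x). \tag{2.2}
$$

**Assumption 3 (Stability).** $x[h]\in L^1$ for every $h\in L^1$.

Since $\psi_i$ is sublinear, this holds if the matrix $(\int\psi_i(F_{ij}))$ has spectral radius below one. In particular it holds under the condition of [7]. It also allows networks that are stabilized only by inhibition. For example, take $\psi(x)=x^+$ and let both rows of $F$ be $(af,-bf)$, with $f$ a probability density, $a,b>0$ and $a-b<1$. Then $y=f*(ax_1-bx_2)$ satisfies $y\le f*((a-b)y^++a|h_1|+b|h_2|)$, so $x$ is integrable however large $a$ is. No algorithm decides stability for all signed networks [3].

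**Assumption 4 (Memory).** For some $\beta\ge1$, $\int t^\beta|f_q(t)|\,dt<\infty$ for all $q$. We put $c^*=\alpha_*(1+\beta)-1$.

### 2.2 Clocks and Path Space

Let $\Lambda(dt)=\lambda(t)dt$ and $\Lambda(t)=\Lambda([0,t])$. We construct $N$ event by event as $N_j(t)=P_j(\Lambda_j(t))$. The *clocks* $P_1,\dots,P_d$ are independent unit-rate Poisson processes whose points carry the marks. After any stopping time, the unused parts of the clocks are fresh copies independent of the past [12, Chapter 6]. Linear growth of the links rules out explosion.

Let $\mathbb D$ be the space of right-continuous, coordinatewise nondecreasing paths $\xi:\mathbb R\to\mathbb R^d$ that vanish on $(-\infty,0)$. With $\pi(x)=x/(1+|x|)$, define
$$
\mathbf d(\xi,\zeta)=\iint_{-1<s<t}e^{-t}\,\big|\pi(\xi(t)-\xi(s))-\pi(\zeta(t)-\zeta(s))\big|\,ds\,dt .
$$
Convergence under $\mathbf d$ is convergence at the continuity points of the limit. On paths with $\xi(0)=0$, this is the product $M_1$ topology used in [4]. We will use the bound
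$$
|\pi(x)-\pi(y)|\le 2|x-y|/(1+|y|).\tag{2.3}
$$

## 3 Sample Path Large Deviations

Assumptions 1–4 hold from now on. Lemma C.1 provides a deterministic $\mu\in\mathbb R_+^d$ with $N(n)/n\to\mu$ in probability, and shows that $\mu_j>0$ if $\phi_j(0)>0$.

### 3.1 Limiting Measures

A *configuration* $\omega$ is a finite list of marks $(q_l,u_l,w_l)$, with channel $q_l$, clock position $u_l>0$ and size $w_l>0$.

**Definition 3.1 (Fluid evolution).** A level $z\in\mathbb R_+^d$ starts at $0$. Mark $l$ *fires* at the first instant at which $z_{j(q_l)}=u_l$. Two kinds of phase alternate.

- In a *slow phase*, time $t$ runs and $dz=\mu\,dt$, until a mark fires.
- A *fast phase* then begins. Time $t$ is frozen, a fast time $s$ runs from $0$ to $\infty$, and $dz=x(s)\,ds$. Here $x=x[\sum_l w_lf_{q_l}(\cdot-s_l)]$, where the sum is over the marks that fire in this phase, at fast times $s_l$.

Let $\Phi(\omega)(t)$ be the level after all phases up to and including time $t$.

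By causality the evolution is constructed one firing at a time. By Assumption 3, each fast phase produces a finite jump.

A *count* is a vector $k\in\mathbb Z_+^m$ with $k_q=0$ when $\alpha_q=\infty$. Its cost and rate are
$$
c(k)=\sum_qk_q(\alpha_q-1),\qquad v_k(n)=\prod_q\big(n\mathbf P(B_q>n)\big)^{k_q}=n^{-c(k)+o(1)} .
$$
Let $\nu_q(dw)=\alpha_qw^{-\alpha_q-1}dw$. On configurations with $k_q$ marks of channel $q$, set
$$
\theta_k=\frac1{\prod_qk_q!}\prod_l du_l\,\nu_{q_l}(dw_l),\qquad \mathbf C_k=\theta_k\circ\Phi^{-1}.
$$

The part of $\mathbf C_k$ on which all marks fire has the following form. Sum over the orders in which the channels fire and over the divisions of that order into fast phases. The path is $\mu t+\sum_iy_i1\{t\ge t_i\}$, with $t_1<t_2<\cdots$. A fast phase at time $t_i$, with marks at $0=s_1<\dots<s_p$, has jump $y_i=\int x$ and weight
$$
\mu_{j(q_1)}dt_i\ \prod_{l=2}^p x^{(l-1)}_{j(q_l)}(s_l)\,ds_l\ \prod_{l=1}^p\nu_{q_l}(dw_l), \tag{3.1}
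$$
where $x^{(l-1)}$ is the response to its first $l-1$ marks. This follows by substituting $du_l=dz_{j(q_l)}$ in firing order. Ties are null by Lemma A.2.

### 3.2 Main Results

As in [4, 15], exact asymptotics of a given order concern sets bounded away from all cheaper paths. To describe these paths, call type $j$ *gated* if $\phi_j$ vanishes on a half-line $(-\infty,-C]$ and all kernels are continuous on $[0,\infty)$ and $O(t^{-\beta})$.

**Definition 3.2 (Bursts).** A *cascade* is a finite nonempty list $(q_l,s_l,w_l)$ with $0\le s_1\le s_2\le\cdots$ and $w_l>0$. Equal times are allowed only for distinct channels of one type. Its cost is $\sum_l(\alpha_{q_l}-1)$ and its input is $H=\sum_lw_lf_{q_l}(\cdot-s_l)$. An *$\epsilon$-burst* of the cascade is an integrable $x\ge0$ such that
$$
\|x-\psi(H+F*x)\|\le\epsilon(1+\|x\|)\tag{3.2}
$$
and, whenever $j(q_l)$ is gated,
$$
e_l:=\Big[\sum_{i:s_i<s_l}w_if_{q_i}(s_l-s_i)+F*x(s_l)\Big]_{j(q_l)}\ge-\epsilon(1+\|x\|).\tag{3.3}
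$$
The *size* of the burst is $\int x$.

Condition (3.3) says that a silenced coordinate emits no marks. Let $\mathbb D^\epsilon_{<c}$ be the set of paths $\mu t+\sum_iy_i1\{t\ge t_i\}$, with $t_i\ge0$, in which the $y_i$ are sizes of $\epsilon$-bursts of total cost less than $c$. The empty sum is allowed.

**Theorem 3.3.** *Let $c\in(0,c^*)$ be the cost of some count. Let $A\subseteq\mathbb D$ be a Borel set at positive distance from $\mathbb D^\epsilon_{<c}$ for some $\epsilon>0$. Then $\mathbf C_k(A^-)<\infty$ whenever $c(k)=c$, and*
$$
\sum_{c(k)=c}v_k(n)\big(\mathbf C_k(A^\circ)-o(1)\big)\le\mathbf P(\bar N_n\in A)\le\sum_{c(k)=c}v_k(n)\big(\mathbf C_k(A^-)+o(1)\big).\tag{3.4}
$$
*Moreover, $\liminf_n\mathbf P(\bar N_n\in G)/v_k(n)\ge\mathbf C_k(G)$ for every count $k$ and every open set $G$.*

The next theorem replaces the approximate bursts by the rate function
$$
I(\xi)=\min\{c(k):\xi\in\operatorname{supp}\mathbf C_k\},\qquad\min\emptyset=\infty .
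$$
For part (c), fix $\gamma>0$ and the laws of the marks, with one channel per type. Consider the Banach space of continuous kernels with finite norm $\|f\|_\gamma=\sup_{q,t}e^{\gamma t}|f_q(t)|$. Let $\mathcal U$ be the open subset on which $(\|F_{ij}\|)$ has spectral radius below one.

**Theorem 3.4.** *There is a dense $G_\delta$ set $\mathcal U_0\subseteq\mathcal U$ for which the following holds. Suppose that $\phi_j(0)>0$ for all $j$, and that one of these conditions is met:*

*(a) $d=1$, and $x[f_q]\ne0$ for some $q$ with $\alpha_q=\alpha_*$;*

*(b) all kernels are nonnegative;*

*(c) $\phi_j(x)=(\phi_j(0)+x)^+$, there is one channel per type, and $f\in\mathcal U_0$.*

*Then Theorem 3.3 holds with $\{I<c\}$ in place of $\mathbb D^\epsilon_{<c}$. If Assumption 4 holds for every $\beta$, as it does in (c), then every Borel set $A$ satisfies*
$$
-\inf_{A^\circ}I\le\liminf_n\frac{\log\mathbf P(\bar N_n\in A)}{\log n}\le\limsup_n\frac{\log\mathbf P(\bar N_n\in A)}{\log n}\le-\lim_{r\downarrow0}\inf_{A^r}I.\tag{3.5}
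$$

The bounds (3.5) form an extended large deviation principle in the sense of [6].

**Remark 1 (One big jump).** Let $d=m=1$, $\phi(0)>0$ and $\sigma=\int x[f]>0$. For $a>0$, (3.1) and (3.4) give
$$
\mathbf P\big(N(n)>(\mu+a)n\big)\sim\mu\,\sigma^{\alpha}\,n\,\mathbf P(B>an).
$$
The link affects $\sigma$ only through its slopes at infinity.

**Remark 2 (Linear processes).** The model of [4] has one channel for each pair of types and falls under Theorem 3.4(b). At cost $c$, the kernel condition of [4] implies Assumption 4 for every $\beta\in[1,1+c)$, and hence $c<c^*$. Distinct tail indices and full connectivity are not needed. The bound $c^*$ cannot be increased. For kernels of order $t^{-1-\vartheta}$, Example 2 of [4] gives events that require arbitrarily many jumps but have probability at least of order $n^{1-\alpha(1+\vartheta)}$.

**Remark 3 (Effect of inhibition).** With nonnegative kernels, burst sizes add. Repeating a channel then gives no new jump direction, so there are only finitely many cones of jumps. With inhibition, every further mark can give new directions. Appendix F constructs a process with $d=2$ and $m=1$ such that, for every $k\ge1$ and all $a,b>0$ with $k-1<a/(2b)<k$,
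$$
\mathbf P\big(N_1(n)>(\mu_1+a)n,\ N_2(2n)<(2\mu_2+b)n\big)\sim C_{a,b}\big(n\mathbf P(B>n)\big)^k,\tag{3.6}
$$
where $0<C_{a,b}<\infty$. All $k$ big marks belong to one jump of the path.

**Remark 4 (Scope).** Outside the cases of Theorem 3.4, we do not claim that every approximate burst can be realized at its nominal cost. Sets that meet $\mathbb D^\epsilon_{<c}$ only through such bursts may then require a finer analysis. We do not treat costs $c\ge c^*$.

### 3.3 Proof of Theorem 3.3

Let $E_n(k,U,\delta)$ be the following event: among the clock points in $[0,Un]$, exactly $k_q$ carry a $q$-mark larger than $\delta n$, for each $q$, and no point carries two such marks. Let $\theta_k^{U,\delta}$ be the restriction of $\theta_k$ to $\{u_l\le U,\ w_l>\delta\text{ for all }l\}$, and let $\mathbf C_k^{U,\delta}$ be its image under $\Phi$. Poisson splitting and regular variation give
$$
\mathbf P(E_n(k,U,\delta))\sim\|\theta_k^{U,\delta}\|\,v_k(n).\tag{3.7}
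$$

**Proposition 3.5.** *The law of $\bar N_n$ given $E_n(k,U,\delta)$ converges weakly to $\mathbf C_k^{U,\delta}/\|\theta_k^{U,\delta}\|$.*

**Proposition 3.6.** *Let $c$ and $A$ be as in Theorem 3.3.*

*(a) There is $C<\infty$ such that $\limsup_n\mathbf P(\bar N_n\in A,\ E_n(k,U,\delta))/v_k(n)\le C$ for all $U,\delta$ and all $k$ of cost $c$.*

*(b) For every $\zeta>0$ there are $U,\delta$ such that, for large $n$,*
$$
\mathbf P\Big(\{\bar N_n\in A\}\setminus\bigcup_{c(k)=c}E_n(k,U,\delta)\Big)\le\zeta\sum_{c(k)=c}v_k(n).
$$

*Proof of Theorem 3.3.* By (3.7) and Proposition 3.5, the limit points of $\mathbf P(\bar N_n\in A,\ E_n(k,U,\delta))/v_k(n)$ lie between $\mathbf C_k^{U,\delta}(A^\circ)$ and $\mathbf C_k^{U,\delta}(A^-)$, for any Borel set $A$. The events $E_n(k,U,\delta)$ are disjoint in $k$. Letting $U\uparrow\infty$ and $\delta\downarrow0$ gives the lower bounds. Proposition 3.6(a), applied to a small open neighborhood of $A^-$, gives $\mathbf C_k(A^-)<\infty$. Proposition 3.6(b) gives the upper bound. ∎

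## A The Fluid Equation

Let $\mathcal M_\beta$ be the class of finite measures on $[0,\infty)$ with finite $\beta$th moment. We identify nonnegative functions with measures. The class is closed under convolution. If $\sigma\in\mathcal M_\beta$ and $\|\sigma\|\le1/2$, then $\sum_r\sigma^{*r}\in\mathcal M_\beta$, because $\sigma^{*r}$ has $\beta$th moment $O(r^\beta2^{-r})$.

**Lemma A.1.** *Let $x$ be locally integrable.*

*(a) For each $R$, $\int_0^R|x-x[h]|\le C_R\int_0^R|x-\psi(h+F*x)|$.*

*(b) There is $\Gamma\in\mathcal M_\beta$, independent of $x$, such that $|x|\le\Gamma*|x-\psi(F*x)|$ almost everywhere.*

*Proof.* (a) If $L\int e^{-at}|F|\le1/2$, then $x\mapsto\psi(h+F*x)$ is a contraction of $L^1([0,R],e^{-at}dt)$. This also gives existence and uniqueness in (2.2).

(b) We first show that $\|x[h]\|\le C\|h\|$. Otherwise, by homogeneity, there are $h_k,T_k$ with $\|h_k\|\le2^{-k}$ and $\int_0^{T_k}|x[h_k]|\ge2$. Put $g_0=0$ and $g_k=g_{k-1}+h_k(\cdot-t_k)$, with $t_k>t_{k-1}+T_{k-1}+1$. The input left at time $t_k$ by $g_{k-1}$ and its response has norm at most
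$$
\int_{t_k}^\infty\big(|g_{k-1}|+|F|*|x[g_{k-1}]|\big),
$$
which tends to $0$ as $t_k\to\infty$. By (a), we can choose $t_k$ so that $\int_{t_k}^{t_k+T_k}|x[g_k]|\ge1$. Then $g=\lim g_k$ is integrable and, by causality, $x[g]$ is not. This contradicts Assumption 3.

Now put $\Delta=x-\psi(F*x)$. On $[s,t]$, the function $x-\Delta$ solves (2.2) with input $F*(\Delta1_{[s,t]})+F*(x1_{[0,s)})$. Hence
$$
\int_s^t|x|\le C\int_s^t|\Delta|+C\int_0^s|x(v)|\int_{s-v}^{t-v}|F(r)|\,dr\,dv .
$$
Fix $t_0$, and let $y_k,\Delta_k$ be the integrals of $|x|,|\Delta|$ over $[kR,(k+1)R)\cap[0,t_0]$. Take $t=(k+1)R\wedge t_0$ and average over $s\in[(k-1)R,kR)$. This gives
$$
y_k\le C(\Delta_k+\Delta_{k-1})+\sum_{i\ge1}\kappa_iy_{k-i},
$$
where $\kappa_1=\kappa_2=\frac CR\int_0^{2R}\int_a^\infty|F(r)|\,dr\,da$ and $\kappa_i=C\int_{(i-2)R}^{(i+1)R}|F|$ for $i\ge3$.

Choose $R$ so large that $\sum\kappa_i\le1/2$ and $L\int_R^\infty|F|\le1/4$. Since $\sum i^\beta\kappa_i<\infty$, iteration gives $y_k\le\sum_iG_i\Delta_{k-i}$ with $\sum(1+i)^\beta G_i<\infty$. Therefore $\int_{t_0-R}^{t_0}|x|\le (G*|\Delta|)(t_0)$, where
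$$
G(r)=\sum_i(G_i+G_{i-1})1\{r\ge0,\ |r-iR|\le R\}\in\mathcal M_\beta .
$$
Finally, for large $M$ we have $L|F|\le M1_{[0,R]}+F'$ with $F'\in\mathcal M_\beta$ and $\|F'\|\le1/2$. Thus $|x|\le|\Delta|+MG*|\Delta|+F'*|x|$. Iterating gives the claim with $\Gamma=\sum_r(F')^{*r}*(\delta_0+MG)$. ∎

A *relaxed evolution* of $\omega$, up to a given slow time, follows the dynamics of Definition 3.1 with a weaker firing rule. Mark $l$ may fire at any instant at which $z_{j(q_l)}=u_l$, and $z_{j(q_l)}\le u_l$ must hold as long as it has not fired. Slow phases may have length zero.

**Lemma A.2.** *For $\theta_k$-almost every $\omega$, no two marks fire together, and every relaxed evolution coincides with the fluid evolution.*

*Proof.* Fix $l$, put $j=j(q_l)$, and run the fluid evolution without mark $l$. Consider the values that $z_j$ takes on an interval of constancy, at a firing instant, or at the end of a fast phase. They form a countable set that does not depend on $u_l$. By Fubini's theorem we may assume that $u_l$ avoids this set, for every $l$.

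The evolutions with and without $l$ agree until $l$ fires. So firings are distinct, and no unfired mark sits exactly at its level at a firing of another mark or at the end of a fast phase.

Suppose a relaxed evolution agrees with the fluid evolution through a given number of firings. It cannot fire the next mark earlier, or fire a different mark first, because the required level has not been reached. If the fluid evolution next fires $l$ and the relaxed one does not, then the latter follows the evolution without $l$ for a short while. There $z_j$ immediately exceeds $u_l$, which is forbidden. The claim follows by induction. ∎

## B Pathwise Estimates

**Lemma B.1.** *Let $Z$ be a centered unit-rate compound Poisson process with jumps $B\ge0$, where $\mathbf EB^p<\infty$ for some $p\in(1,2]$. Obtain $Z^\ell$ by deleting each jump, at position $u$, that exceeds $(\ell+u)/\log\ell$. For $\epsilon\in(0,1)$, with overwhelming probability as $\ell\to\infty$, we can write $Z^\ell=Z'+Z''$, with both terms starting at $0$, so that for all $u\ge0$*
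$$
|Z''(u)|\le C_\epsilon,\qquad \operatorname{TV}_{[0,u]}Z'\le\epsilon(\ell+u),\qquad\operatorname{TV}_{[0,u]}Z^\ell\le C(\ell+u).
$$
*Here $\operatorname{TV}$ is total variation, and $C$ does not depend on $\epsilon$.*

*Proof.* Choose $M$ with $\mathbf E[B;B>M]\le\epsilon$. For $v=2^i\ell$, let $\Sigma_v$ be the sum over $[0,v]$ of the jumps in $(M,b_v]$, where $b_v=2v/\log\ell$. Take $a\in(0,p-1)$ and $\vartheta=a\log v/b_v$. Since $e^x-1\le x+x^pe^x$ for $x\ge0$,
$$
\log\mathbf Ee^{\vartheta\Sigma_v}\le\vartheta\epsilon v+v^{1+a}\vartheta^p\,\mathbf EB^p=\vartheta\epsilon v+o(1).
$$
Thus $\mathbf P(\Sigma_v>2\epsilon v)\le2v^{-(a\epsilon/2)\log\ell}$. Summing over $i\ge0$ shows that, with overwhelming probability, the retained jumps above $M$ total at most $4\epsilon(\ell+u)$ on every $[0,u]$. Put these jumps and the drift $-u\,\mathbf E[B;B>M]$ into $Z'$.

The remainder $Y$ is centered and has bounded jumps. Cut time into blocks of length $R$. Let $Y'$ equal $Y$ on blocks where the variation of $Y$ exceeds $M'$, and interpolate $Y$ linearly on the other blocks. Then $|Y-Y'|\le2M'$. The block variations of $Y'$ are i.i.d. with exponential moments. Their mean is at most $\epsilon R$ if $R$ and then $M'$ are large. Cramér's bound gives $\operatorname{TV}_{[0,u]}Y'\le2\epsilon(\ell+u)$ and $\operatorname{TV}_{[0,u]}Y\le(2\mathbf EB+1)(\ell+u)$ for all $u$, with overwhelming probability. Add $Y'$ to $Z'$, set $Z''=Y-Y'$, and rescale $\epsilon$. ∎

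Fix a horizon $nT$ and put $\ell=n/\log^2n$. The *cells* are $I_k=[k\ell,(k+1)\ell)$. A mark $b$ of a type-$j$ event at time $\tau\in I_k$ is *big* if
$$
b>\big(\ell+\Lambda_j([k\ell,\tau])\big)/\log\ell .
$$
The threshold grows with the recent activity, so even a huge burst contains few big marks. In this appendix $H=\sum_{\rm big}bf_q(\cdot-\tau)$. Let $S$ be the measure that puts the sum of all marks of an event at its time.

**Lemma B.2.** *For each $\epsilon>0$ there is a deterministic function $\rho\in\mathcal M_\beta$, with $\|\rho\|\le\epsilon$, such that the following holds with overwhelming probability. There is a measure $V$ such that, on $[0,nT]$,*
$$
|X-H-F*\lambda|\le C_\epsilon+\rho*V,\tag{B.1}
$$
$$
|\lambda-\psi(H+F*\lambda)|\le C_\epsilon+\epsilon|\lambda|+\rho*V,\tag{B.2}
$$
$$
|\lambda|\le C_\epsilon+\Gamma*(\epsilon|\lambda|+\rho*V+L|H|)\quad\text{a.e.}\tag{B.3}
$$
*On every initial segment $J$ of a cell, $V(J)\le\ell+|\Lambda(J)|$ and $|N(J)-\Lambda(J)|\le\epsilon(\ell+|\Lambda(J)|)$, and the marks that are not big total at most $C(\ell+|\Lambda(J)|)$. If some type is gated, then also $\rho\le\epsilon$ and $\rho(t)=O(t^{-\beta})$.*

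*Proof.* Restart the clocks at each cell. Apply Lemma B.1, with a small parameter $\epsilon'$, to every channel and to the unmarked clocks. Composing with $\Lambda$ and concatenating the cells gives
$$
X-H-F*\lambda=\sum_qf_q*dM_q,\qquad M_q=M_q'+M_q'',\qquad|M_q''|\le C_{\epsilon'}.
$$
At each cell boundary we reset $M''_q$ to zero and charge the jump to $M_q'$. On an initial segment $J$ of a cell, the variations of $M_q$ and $M_q'/\epsilon'$ are at most $C(\ell+|\Lambda(J)|)$. Let $V$ be the sum of all these variation measures, divided by a suitable constant.

Choose compactly supported step functions $\tilde f_q$ with $\|f_q-\tilde f_q\|\le\epsilon'$. In the gated case make them uniformly $\epsilon'$-close as well. Write
$$
f_q*dM_q=(f_q-\tilde f_q)*dM_q+\tilde f_q*dM'_q+\tilde f_q*dM''_q .
$$
The last term is a fixed finite combination of increments of $M_q''$, so it is bounded. This proves (B.1) with $\rho=C\sum_q(|f_q-\tilde f_q|+\epsilon'|\tilde f_q|)$. Then (B.2) follows from (2.1), after enlarging the constants, and (B.3) follows from Lemma A.1(b). ∎

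An interval $[s,t)\subseteq[0,nT]$ is *$\eta$-calm* if there is no big mark in $(s-\eta n,t)$. We will usually work on the event
$$
\text{the big marks in }[0,nT]\text{ total at most }n^{1+\beta}/\log n.\tag{B.4}
$$
For $\sigma\in\mathcal M_\beta$ and any measure $\nu$, Markov's inequality gives
$$
(\sigma*\nu)([s,t))\le\|\sigma\|\,\nu([s-\eta n,t))+O(n^{-\beta})\,\nu([0,t)).\tag{B.5}
$$
If $\sigma$ is a bounded function that is $O(t^{-\beta})$, the same bound holds pointwise on $[s,t)$, with $\sup\sigma$ in place of $\|\sigma\|$.

**Lemma B.3.** *Fix $\epsilon,\eta>0$. With overwhelming probability the following hold, with $C$ independent of $\epsilon$ and $\eta$.*

*(a) For $t\le nT$, $|\Lambda(t)|\le C\big(n+\sum_{{\rm big},\,\tau<t}b\big)$.*

*(b) Under (B.4), every $\eta$-calm interval $J$ satisfies $|\Lambda(J)|+V(J)+S(J)\le Cn$.*

*(c) Under (B.4), every $\eta$-calm interval $J$ satisfies $\int_J(|\lambda|-C_\epsilon)^+\le C\epsilon n$.*

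*Proof.* Use (B.3) with a fixed $\epsilon_0\le1/(8\|\Gamma\|)$ and the corresponding $\rho_0$. Let $\sigma_i$ be the mass that $\Gamma*(\epsilon_0\delta_0+\rho_0)$ gives to $((i-1)\ell,(i+1)\ell)$, so that $\sum\sigma_i\le1/2$. Fix $t$. Put $y_k=|\Lambda(I_k\cap[0,t))|$, and let $z_k$ be the integral of $L\Gamma*|H|$ over the same set. Then $y\le C\ell+\sigma*y+z$, and so
$$
y\le2C\ell+\sum_{r\ge0}\sigma^{*r}*z .
$$
Summing over the cells proves (a).

Let $J=[s,t)$ be calm. The cells meeting $J$ lie at least $D=\eta\log^2n-1$ cells after each big mark before $t$. For $a\ge2$ we have $\sum_{i\ge a}\sigma_i\le C(a\ell)^{-\beta}$. Likewise, a big mark $b$ contributes at most $Cb(a\ell)^{-\beta}$ to the $z_k$ that lie $a$ or more cells after it.

In $\sigma^{*r}*z$, one of the $r+1$ displacements must be at least $D/(r+1)$. Hence the mark contributes to the cells meeting $J$ at most
$$
Cb\sum_{r+1\le D/2}2^{-r}(r+1)^{1+\beta}(\eta n)^{-\beta}+Cb\,2^{-D/2}=O(bn^{-\beta}).
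$$
By (B.4), these contributions total $o(n)$. So $\sum(\ell+y_k)\le Cn$ over those cells, and Lemma B.2 gives (b).

For (c), integrate (B.3) over $J$ and apply (B.5) with $\eta/2$. The interval $[(s-\eta n/2)^+,t)$ is $\eta/2$-calm, so (b) applies to it. The last term of (B.5) is $o(n)$ by (a) and (B.4). ∎

Under (B.4), the measures $|\Lambda|$, $V$ and $S$ have total mass $o(n^{1+\beta})$. So the last term of (B.5) is $o(n)$ in all the applications below.

Let $\tau_1<\tau_2<\cdots$ be the times of the events that carry big marks, and set $\tau_0=0$. A big mark of channel $q$ has cost $\alpha_q-1$.

**Lemma B.4.** *Let $0\le c<c^*$. For some $a>0$, the following holds outside an event of probability $O(n^{-c-a})$. The big marks in $[0,nT]$ have total cost at most $c$. If their cost equals $c$, they belong to distinct events. Finally, (B.4) holds.*

*Proof.* Given the past at $\tau_{l-1}$, the probability that $\tau_l\le nT$ and that its set of big channels is $Q$ is at most
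$$
(T\log^2n+2)\int_0^\infty\prod_{q\in Q}\mathbf P\Big(B_q>\frac{\ell+u}{\log\ell}\Big)du\le n^{1-\sum_{q\in Q}\alpha_q+o(1)} .
$$
If some $\alpha_q$ is infinite, the bound is smaller than every power of $n$. Multiply these bounds until the cost exceeds $c$, or until it reaches $c$ with some $|Q|\ge2$. There are finitely many such sequences of sets $Q$. This proves the first two claims, and shows that we may assume at most $p_0=\lceil c/(\alpha_*-1)\rceil$ big marks.

Let $b_l$ be the total of the big marks at $\tau_l$, and $Y_l=n+b_1+\dots+b_l$. Let $\Omega_l$ be the event that $\tau_l\le nT$ and $|\Lambda(\tau_i)|\le CY_{i-1}$ for all $i\le l$. By Lemma B.3(a), it suffices to bound $b_l$ on $\Omega_l$. On that event, the $l$th point lies in the first $CY_{l-1}$ units of a clock restarted at $\tau_{l-1}$. Therefore $\mathbf E[Y_l;\Omega_l]\le C\,\mathbf E[Y_{l-1};\Omega_{l-1}]\le C^ln$, and
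$$
\mathbf P(b_l>y,\ \Omega_l)\le C^ln\sum_q\mathbf P(B_q>y/m).
$$
For $y=n^{1+\beta}/((p_0+1)\log n)$, the right side is $n^{-c^*+o(1)}$. ∎

## C The Nominal Rate

**Lemma C.1.** *There is $\mu\in\mathbb R_+^d$ with the following property. For all $\epsilon,\eta,T$, with overwhelming probability, (B.4) implies that*
$$
\big|\Lambda(J)-\mu|J|\big|\le\epsilon n\quad\text{for every }\eta\text{-calm }J.
$$
*Moreover $N(n)/n\to\mu$ in probability, and $\mu_j>0$ if $\phi_j(0)>0$.*

*Proof.* Let $\mathbf P_h$ be the law of the process with $h\in L^1$ added to $X$. The residual input
$$
h_t(s)=h(t+s)+\sum_q\int_{[0,t]}B_q(v)f_q(t+s-v)\,dN_{j(q)}(v)
$$
is a right-continuous strong Markov process in $L^1$. Fix $j$ and $K$, and put
$$
g=\lambda_j\wedge K,\qquad G_R(h)=R^{-1}\,\mathbf E_h\int_0^Rg .
$$

*Step 1: recurrence.* Run the proof of Lemma B.2 with the single cell $[0,\infty)$ and a free parameter $\ell$. Almost surely the conclusion of Lemma B.1 holds for some $\ell$, and there are finitely many big marks. Integrating (B.3), with $\epsilon_0$ and with $|H|+|h|$ in place of $|H|$, gives $\limsup|\Lambda(t)|/t\le C$.

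The strong law then gives $\limsup S([0,t])/t\le C_0$, $\mathbf P_h$-almost surely, with $C_0$ independent of $h$. Since $\int t|f_q|<\infty$, also $\limsup t^{-1}\int_0^t\|h_s\|\,ds\le C_1$. Thus $h_t$ asymptotically spends at least half of its time in the ball $\mathcal B=\{\|h\|\le2C_1\}$.

*Step 2: coupling.* Construct the processes started from $h$ and $h'$ by thinning the same marked Poisson measures. Until their events first differ, their intensities differ by at most $L|h-h'|(t)$. So they never differ with probability at least $e^{-L\|h-h'\|}$, and for $R\ge1$,
$$
|G_R(h)-G_R(h')|\le(K+1)L\int_0^R|h-h'|.\tag{C.1}
$$

Now run the two processes separately, each on its own time axis, until each is in $\mathcal B$. Couple them from there, and start again if their events differ. Each attempt succeeds with probability at least $e^{-4LC_1}$, so one eventually does. After that the time-shifted intensities differ by an integrable function. Hence the two values of $\int_0^Rg$ differ by an amount that is almost surely bounded in $R$. Bounded convergence gives $G_R(h)-G_R(0)\to0$. By (C.1), this convergence is uniform on compact subsets of $L^1$.

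*Step 3: averaging along the path.* Work under $\mathbf P_0$. Choose continuous $\tilde f_q$, supported in some $[0,r]$, with $\int(1+t)|f_q-\tilde f_q|\le\epsilon'$. Define $\tilde h_s$ like $h_s$, from the same events but with the kernels $\tilde f_q$. If $S([s-r,s])\le M$, then $\tilde h_s$ lies in a fixed compact set, by the Arzelà–Ascoli theorem. For all large $R$, Step 2 therefore gives
$$
|G_R(h_s)-G_R(0)|\le\epsilon+(\chi*S)(s)\quad\text{for a.e. }s,\tag{C.2}
$$
where
$$
\chi(t)=\frac KM1_{[0,r]}(t)+(K+1)L\sum_q\int_t^{t+R}|f_q-\tilde f_q| .
$$
Here $\chi\in\mathcal M_\beta$. Taking $\epsilon'$ small and then $M$ large makes $\|\chi\|\le\epsilon$, uniformly in $R$.

Put $D(s)=R^{-1}\int_s^{s+R}g-G_R(h_s)$. For each $a\in[0,R)$, the variables $D(a+iR)$, $i\ge0$, are bounded martingale differences. Apply Hoeffding's bound to their exponential moments and average over $a$ with Jensen's inequality. A union bound then gives
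$$
\mathbf P\Big(\sup_{t\le nT}\Big|\int_0^t\big(g(s)-G_R(h_s)\big)ds\Big|>\epsilon n\Big)\le C'e^{-n/C'},\tag{C.3}
$$
where $C'$ depends on $\epsilon,K,R,T$.

*Step 4: conclusion.* By (C.2), (C.3) and the Borel–Cantelli lemma, for all large $R$,
$$
\limsup_t\Big|t^{-1}\int_0^tg-G_R(0)\Big|\le(1+C_0)\epsilon\quad\text{a.s.}
$$
So $G_R(0)$ and $t^{-1}\int_0^tg$ converge to the same constant $\mu_j^K$. These constants increase in $K$ and are bounded by Step 1. Let $\mu_j$ be their limit.

Given $\epsilon$, take $K\ge C_\epsilon$ and then $R$ so large that $|G_R(0)-\mu_j|\le\epsilon$ and (C.2) holds. On a calm interval $J$, Lemma B.3(c) gives $|\Lambda_j(J)-\int_Jg|\le C\epsilon n$. Lemma B.3(b) and (B.5) give $\int_J\chi*S\le C\epsilon n$. With (C.2) and (C.3), this proves the first claim. The second follows from Lemma B.4 with $c=0$ and Lemma B.2.

Finally let $\phi_j(0)>0$, $K=1$ and $h\in\mathcal B$. With probability at least $e^{-R|\phi(0)|-2LC_1}$ there is no event in $[0,R]$. In that case $\int_0^Rg\ge R(\phi_j(0)\wedge1)-2LC_1$. So $\inf_{\mathcal B}G_R>0$ for large $R$, and Step 1 and (C.3) give $\mu_j>0$. ∎

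## D Proofs of Propositions 3.5 and 3.6

### D.1 Proof of Proposition 3.5

Condition on $E_n=E_n(k,U,\delta)$. Let $\omega_n$ list the marks specified by $E_n$, in random order within each channel, with positions and sizes divided by $n$. Then $\omega_n$ converges in law to $\theta_k^{U,\delta}/\|\theta_k^{U,\delta}\|$. By (3.7), events of overwhelming probability have conditional probability tending to one. So does the event
$$
\text{the big marks in }[0,nT]\text{ are exactly the marks of }\omega_n\text{ that occur by time }nT.\tag{D.1}
$$

To see this, note that the marks of $\omega_n$ exceed $\delta n>(\ell+Un)/\log\ell$, so they are big. By Lemma B.3(a), the first other big mark would have clock position at most $Cn(1+\sum_lw_l^n)$, and $\sum_lw^n_l$ is tight. For fixed $U'$, the conditional probability of another mark above $\ell/\log\ell$ at a position in $[0,U'n]$ tends to zero.

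By Skorokhod representation and a diagonal argument, it suffices to prove a deterministic statement. Take a sequence of outcomes with $\omega_n\to\omega$, where $\omega$ satisfies Lemma A.2. Assume that, for each fixed $T,\epsilon,\eta$, (D.1) and the conclusions of Lemmas B.2, B.3 and C.1 hold for large $n$. We show that every subsequence has a further subsequence along which $\bar N_n\to\Phi(\omega)$.

Let $t_l^n\le\infty$ be the time at which mark $l$ occurs. We may assume that every $t_l^n/n$ converges in $[0,\infty]$. Among marks with a finite limit, we may also assume that all differences $t_l^n-t_i^n$ converge in $[-\infty,\infty]$. Fix $T$ different from all limits of $t_l^n/n$.

Group together the marks before $nT$ whose time differences stay bounded. Let group $i$ begin at time $r_i^n$, let $H_i$ be the input of its limiting marks, and put $x_i=x[H_i]$. We claim that
$$
\sup_{t\le nT}\Big|\frac{\Lambda(t)}n-\frac{\mu t}n-\sum_i\int_0^{(t-r_i^n)^+}x_i\Big|\longrightarrow0.\tag{D.2}
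$$

The measures $|\Lambda|$ and $V$ have mass $O(n)$ on $[0,nT]$. So (B.3) shows that any sets $W_n\subseteq[0,nT]\setminus\bigcup_i[r_i^n,r_i^n+R]$ satisfy
$$
\limsup_n|\Lambda(W_n)|/n\le C_\epsilon\limsup_n|W_n|/n+C\epsilon+o_R(1),\tag{D.3}
$$
where $o_R(1)\to0$ as $R\to\infty$. In particular $|\Lambda([r_i^n-R',r_i^n))|=o(n)$ for each fixed $R'$. Since the kernels are integrable, the part of $H+F*\lambda$ generated before $r_i^n$ has norm $o(n)$ on $[r_i^n,\infty)$.

By (B.2) and continuity of translation in $L^1$, the function $x^n=\lambda(r_i^n+\cdot)/n$ therefore satisfies $\int_0^R|x^n-\psi(H_i+F*x^n)|\to0$. Lemma A.1(a) gives $x^n\to x_i$ in $L^1[0,R]$.

Apply (D.3) to the rest of $\bigcup_i[r_i^n,r_i^n+2\eta n]$. What remains of $[0,nT]$ is a bounded number of calm intervals, to which Lemma C.1 applies. Let $n\to\infty$, then $\eta\to0$ and $R\to\infty$, and finally $\epsilon\to0$. This proves (D.2).

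By (D.2), the groups form fast phases separated by slow phases. Since $\Lambda_{j(q_l)}(t_l^n)=nu_l^n$, each mark fires at its level. A mark that has not occurred by time $t$ has $\Lambda_{j(q_l)}(t)\le nu^n_l$. The limit is thus a relaxed evolution up to time $T$, and Lemma A.2 identifies it with the fluid evolution. Finally, $\sup_{t\le nT}|N(t)-\Lambda(t)|=o(n)$ by Lemma B.2. As $T$ can be arbitrarily large, $\bar N_n\to\Phi(\omega)$. ∎

### D.2 Proof of Proposition 3.6

Let $\mathbf d(A,\mathbb D^{\bar\epsilon}_{<c})>2r>0$. Choose $T$ so that the times $t>T-1$ contribute less than $r$ to $\mathbf d$. We will choose $\epsilon$ small, and then $\eta$ and $\delta_1$ small. Work on the event where the conclusions of Lemmas B.2–B.4 and C.1 hold. Its complement has probability $o(v_k(n))$ whenever $c(k)=c$. There are at most $p_0$ big marks in $[0,nT]$.

*Step 1: windows are bursts.* A *window* is a component of $\bigcup_{\tau_l\le nT}[\tau_l,\tau_l+3\eta n)$ that begins by time $n(T-1)$. Take $3p_0\eta<1$, so that windows lie in $[0,nT]$. For a window $J=[s,t)$, let $x_J=n^{-1}(\lambda1_J)(s+\cdot)$. Its cascade consists of the big marks in $J$, shifted by $s$ and divided by $n$. Let $H_J$ be the corresponding input.

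The intervals $[(s-\eta n)^+,s)$ and $[t-\eta n,t)$ are calm, so each has $|\Lambda|$-mass at most $C(\epsilon+\eta)n$. By (B.5), the part of $H+F*\lambda$ generated before $s$ has norm at most $C(\epsilon+\eta)n$ after $s$. The same holds with $t$ in place of $s$.

Also $V([s-\eta n,t))\le C(n+|\Lambda(J)|)$, so (B.5) gives $\int_J\rho*V\le C\epsilon(n+|\Lambda(J)|)$. Integrating (B.2) over $J$ now gives
$$
\|x_J-\psi(H_J+F*x_J)\|\le C(\epsilon+\eta+C_\epsilon\eta)(1+\|x_J\|).
$$

If an event of a gated type $j$ occurs at $\tau\in J$, then almost surely $\lambda_j(\tau)>0$, and so $X_j(\tau)\ge-C$. Use (B.1) and the pointwise form of (B.5), with the same bounds on $\Lambda$ and $V$. This gives $e_l\ge-C(\epsilon+\eta)(1+\|x_J\|)$ for every gated mark of the cascade.

Call a big mark $b$ in $J$ *significant* if $b>\delta_1(n+|\Lambda(J)|)$. Deleting the other marks changes the left sides of (3.2) and (3.3) by at most $C\delta_1(1+\|x_J\|)$. So $x_J$ is an $\epsilon_1$-burst of its significant marks, where $\epsilon_1\le\bar\epsilon$ can be made as small as we wish. If $J$ has no significant mark, Lemma A.1(b) gives $\|x_J\|\le2\|\Gamma\|\epsilon_1$.

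*Step 2: approximation of the path.* Let $\xi$ have slope $\mu$ and a jump $\int x_J$ at time $s/n$ for each window $J=[s,t)$. Take $t_1<t_2\le T-1$ with $nt_1$ and $nt_2$ outside the windows. Apply Lemma C.1 between windows, and the bound on $N-\Lambda$ from Lemma B.2 in each cell. The interval of length $\ell$ before $nt_1$ is calm, so
$$
\big|\bar N_n(t_2)-\bar N_n(t_1)-(\xi(t_2)-\xi(t_1))\big|\le C(\epsilon+\eta)\big(1+|\xi(t_2)-\xi(t_1)|\big).
$$
The excluded pairs $(t_1,t_2)$ have measure $O(\eta)$. Remove from $\xi$ the jumps of windows without significant marks. By (2.3), the resulting path is within $2r$ of $\bar N_n$ when the parameters are small.

If the significant marks cost less than $c$, this path lies in $\mathbb D^{\bar\epsilon}_{<c}$, and so $\bar N_n\notin A$. Hence $\bar N_n\in A$ implies that the big marks in $[0,nT]$ have a count $k$ of cost exactly $c$, belong to distinct events, and are all significant.

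*Step 3: probability of significant marks.* Suppose this is the case. If $\tau_l$ is in the same window $J$ as $\tau_{l-1}$, then $|\Lambda([\tau_{l-1},\tau_l])|\le|\Lambda(J)|$. Otherwise $[\tau_{l-1}+3\eta n,\tau_l)$ is calm and has mass at most $Cn$. The interval $[0,\tau_1)$ is calm as well. So, for a fixed $\delta_2>0$ and each $l$,
$$
b_l>\delta_2\big(n+|\Lambda([\sigma,\tau_l])|\big)\quad\text{for some }\sigma\in\{\tau_{l-1},\ \tau_{l-1}+3\eta n\}\text{ with }\sigma\le\tau_l.\tag{D.4}
$$

Both choices of $\sigma$ are stopping times. Given the past at $\tau_{l-1}$, the probability that (D.4) holds with a $q$-mark larger than $Mn$ is at most
$$
2\int_0^\infty\mathbf P\big(B_q>Mn\vee\delta_2(n+u)\big)\,du\ \sim\ 2n\mathbf P(B_q>n)\int_0^\infty\big(M\vee\delta_2(1+u)\big)^{-\alpha_q}du,
$$
by Potter's bounds. The last integral is finite for $M=0$ and tends to zero as $M\to\infty$.

Let $\Xi_{n,k}$ be the event that the first $|k|$ events with big marks each carry one big mark, have count $k$, and satisfy (D.4). Multiplying the conditional bounds gives
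$$
\mathbf P(\Xi_{n,k})\le Cv_k(n),\qquad\lim_{M\to\infty}\limsup_n\frac{\mathbf P(\Xi_{n,k},\ \max_{l\le|k|}b_l>Mn)}{v_k(n)}=0.\tag{D.5}
$$

*Step 4: conclusion.* Given $E_n(k,U,\delta)$, both (D.1) and our working event hold with probability tending to one. On these events $\bar N_n\in A$ implies $\Xi_{n,k}$. This proves (a).

For (b), use (D.5) to discard the outcomes with some $b_l>Mn$. On the remaining outcomes, Lemma B.3(a) gives $|\Lambda(nT)|\le Un$ with $U=C(1+p_0M)$. So the clocks have $|k|$ distinct points in $[0,Un]$ that carry marks above $\delta_2n$ with count $k$. If $E_n(k,U,\delta_2)$ fails, there is also a further such mark. That event has probability $o(v_k(n))$. ∎

## E Proof of Theorem 3.4

Call every one-mark cascade *strict*. In case (c), also call a cascade strict if its exact response $x[H]$ has $e_l>0$ for all $l\ge2$. The size of a strict cascade is $\int x[H]$. Let $\mathcal Y(c')$ be the closure of the set of finite sums of sizes of strict cascades of total cost at most $c'$. It is a cone.

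All $\mu_j$ are positive. In case (c), the factors $x^{(l-1)}_{j(q_l)}(s_l)$ in (3.1) equal $e_l^+$. These factors and the sizes depend continuously on the times $s_1<s_2<\cdots$ and on the marks. Therefore every path with slope $\mu$ and jumps $y_i\in\mathcal Y(c_i)$ has $I\le\sum c_i$.

It suffices to prove the following.

**Claim.** *If $y_n$ is the size of an $\epsilon_n$-burst of cost $c'<\infty$ and $\epsilon_n\to0$, then every limit point $y$ of $y_n/(1+|y_n|)$ lies in $\mathcal Y(c')$.*

Indeed, the Claim and (2.3) show that $\mathbb D^\epsilon_{<c}$ lies in any given $r$-neighborhood of $\{I<c\}$ once $\epsilon$ is small. This gives the first assertion. The upper bound in (3.5) follows because the set of costs is discrete. The lower bound follows from the last sentence of Theorem 3.3.

To prove the Claim, divide the burst and its marks by $1+|y_n|$. We may then assume that $\|x\|\le1$, that $y_n\to y$, and that the errors in (3.2) and (3.3) are at most $\epsilon_n$.

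**Case (a).** Here $\mathcal Y(c')=[0,\infty)$.

**Case (b).** Put $\mathsf A=\operatorname{diag}(a_i^+)$ and $\bar F=\int F$. Assumption 3, applied to a positive input, gives $\sum_r(\mathsf A\bar F)^r\mathsf A<\infty$. So $\mathsf A\bar F$ has spectral radius below one. Integrating (3.2) gives
$$
y_n=\sum_lw_l(\mathrm{Id}-\mathsf A\bar F)^{-1}\mathsf A\int f_{q_l}+o(1).
$$
Each summand is the size of a one-mark cascade.

**Case (c).** On $\mathcal U$, the spectral radius condition gives
$$
\|x-x[h]\|\le C\|x-\psi(h+F*x)\|,\tag{E.1}
$$
with $C$ locally bounded in $f$. So $x[h]$ is Lipschitz in $h$ and continuous in $F$, for the $L^1$ norms.

For a cost $c'$ and an open ball $O\subset\mathbb R^d$ with rational center and radius, let $\mathcal U(c',O)$ be the set of kernels for which $\mathcal Y(c')$ meets $O$. Sizes and the values $e_l$ are continuous in $f$, so this set is open. Its boundary is therefore nowhere dense. Define
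$$
\mathcal U_0=\mathcal U\setminus\bigcup_{c',O}\partial\,\mathcal U(c',O),
$$
which is a dense $G_\delta$ subset of $\mathcal U$ by Baire's theorem. For $f\in\mathcal U_0$, it suffices to show that $f$ lies in the closure of $\mathcal U(c',O)$ whenever $y\in O$.

Replace each burst by the exact response. By (E.1) and boundedness of $F$, this changes the size and every $e_l$ by $o(1)$. There is one channel per type, so the times $s_l$ are distinct. For $l\ge2$ put
$$
p_l=\sum_{i<l}w_ie^{-\gamma(s_l-s_i)} .
$$
Along a subsequence, the list of channels is fixed and each $p_l$ either tends to zero or stays bounded below.

Suppose $p_l\to0$, and let $H'$ be the input of the first $l-1$ marks. Then $|H'(t)|\le\|f\|_\gamma\,p_l\,e^{\gamma(s_l-t)}$. On $[0,s_l)$, the function $|x-\psi(F*x)|$ is at most $|H'|$ and has bounded integral. Lemma A.1(b) gives
$$
\int_{s_l-R}^{s_l}|x|\le\|\Gamma\|\int_{s_l-R-R'}^\infty|H'|+C\,\Gamma([R',\infty)).
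$$
Letting $n\to\infty$ and then $R'\to\infty$ shows that the left side tends to zero for each $R$. Hence $H'+F*(x1_{[0,s_l)})$ tends to zero on $[s_l,\infty)$, both in $L^1$ and uniformly. By (E.1), we may split the cascade just before mark $l$ into two cascades. This changes the total size, and all remaining $e_i$ and $p_i$, by $o(1)$.

After all such splits, we have a family of cascades of total cost $c'$ whose total size tends to $y$. Every mark that is not first in its cascade has $p_l\ge\delta$ for a fixed $\delta>0$, and $e_l\ge-o(1)$. Given $\eta>0$, fix $n$ so that the total size lies in $O$ and all these $e_l$ exceed $-\eta\delta/2$.

Let $\chi:[0,\infty)\to[0,1]$ be continuous and equal to $1$ at the finitely many lags $s_l-s_i$. Add $\eta e^{-\gamma t}\chi(t)$ to every coordinate of every kernel. This moves $f$ by at most $d\eta$ in $\|\cdot\|_\gamma$. It raises the first sum in (3.3) by exactly $\eta p_l\ge\eta\delta$.

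Now let $\|\chi\|\to0$. The perturbed kernels stay bounded and converge to $f$ in $L^1$, so they eventually lie in $\mathcal U$. The responses converge in $L^1$ by (E.1). Hence the sizes and the terms $F*x(s_l)$ converge to their unperturbed values. For small $\|\chi\|$, all the cascades are strict and their total size lies in $O$. Since $\eta$ is arbitrary, $f$ is in the closure of $\mathcal U(c',O)$. ∎

## F An Example with Infinitely Many Orders

Let $d=2$ and $\phi_1(x)=\phi_2(x)=(1+x)^+$. There is one channel, with source type $1$ and $\mathbf EB=1/2$. With $G=1_{[0,1)}-1_{[1,2)}$, its kernel is
$$
f(t)=\Big(e^{-t},\ \ G(t)-\tfrac12\int_0^te^{-(t-s)}G(s)\,ds\Big).
$$
The matrix $(\|F_{ij}\|)$ has spectral radius $1/2$. So Assumption 3 and (E.1) hold, and Assumption 4 holds for every $\beta$.

The measures $\delta_0+\frac12e^{-t/2}dt$ and $\delta_0-\frac12e^{-t}dt$ are convolution inverses. The response to a cascade is therefore
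$$
x_1(t)=\sum_{s_l\le t}w_le^{-(t-s_l)/2},\qquad x_2(t)=\Big(\sum_lw_lG(t-s_l)\Big)^+ .
$$
The primitive of $G$ is nonnegative with maximum $1$. So the size $y$ of a cascade with $p$ marks satisfies $y_1=2\sum w_l$ and $y_2\ge\max w_l$, which gives
$$
y_1\le2p\,y_2.\tag{F.1}
$$
For $p$ marks of equal size $w$ at times $0,1,\dots,p-1$, the sum defining $x_2$ telescopes and $y=(2pw,w)$. Thus (F.1) is attained for every $p$.

Let $k-1<a/(2b)<k$ and $A=\{\xi:\xi_1(1)>\mu_1+a,\ \xi_2(2)<2\mu_2+b\}$. We first show that $A$ is bounded away from $\mathbb D^\epsilon_{<k(\alpha-1)}$ for small $\epsilon$. Otherwise there are $\xi^n\in A$ and $\zeta^n\in\mathbb D^{\epsilon_n}_{<k(\alpha-1)}$ with $\epsilon_n\to0$ and $\mathbf d(\xi^n,\zeta^n)\to0$. By (E.1), we may assume that the jumps of $\zeta^n$ satisfy (F.1) with $p=k-1$. Along a subsequence, $\pi(\xi^n(t))-\pi(\zeta^n(t))\to0$ for almost every $t$.

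For such $t<2$, the coordinate $\xi_2^n(t)$ is bounded. If $\zeta^n(t)$ were unbounded, its direction would tend to $(1,0)$ along a subsequence, contrary to (F.1). So $\xi^n(t)-\zeta^n(t)\to0$. Letting $t\downarrow1$ in the first coordinate and $t\uparrow2$ in the second gives $a\le2(k-1)b$, a contradiction.

Theorem 3.3 now applies. By (F.1), $\mathbf C_k$-almost every path in $A^-$ has a single jump, which contains all $k$ marks and occurs before time $1$. Such a path lies on the boundary of $A$ only if $y_1=a$ or $y_2=b$. Both sets are null, because $y$ is homogeneous of degree one in the marks and (3.1) is absolutely continuous in them. Hence $\mathbf C_k(A^\circ)=\mathbf C_k(A^-)<\infty$.

Finally, $k$ equal marks $w\in(a/(2k),b)$ at unit spacing, in a fast phase before time $1$, give a path in $A^\circ$. The density (3.1) is positive nearby, since $\mu_1>0$ and $x_1>0$. So $\mathbf C_k(A^\circ)>0$, which proves (3.6).

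## G Theorem Tree

- **Theorem 3.3**
  - Proposition 3.5 uses Lemmas A.1, A.2, B.2, B.3 and C.1.
  - Proposition 3.6 uses Lemmas A.1, B.2–B.4 and C.1, and (D.1).
  - Lemma C.1 uses Lemmas B.1–B.4.
  - Lemma B.4 uses Lemma B.3, which uses Lemma B.2, which uses Lemmas A.1 and B.1.
- **Theorem 3.4** uses Theorem 3.3, formula (3.1), and Lemmas A.1 and C.1.
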